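\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bfB{\mathbf{B}}
\renewcommand\tilde{\widetilde}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\St{St}

\begin{document}
\title{Recovering surface embeddings and minors of graphs\\ from their braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the braid groups of a graph determine the surfaces in which it can be drawn. For sufficiently many particles, a graph embeds in a compact surface if and only if there is a homomorphism from its braid group to the braid group of the surface that preserves the permutations of the particles. Equivalently, there is an equivariant map between the ordered configuration spaces. This gives a group-theoretic formula for the genus of a graph and extends van Kampen's planarity criterion to all surfaces. For a $3$-connected graph, a surjective homomorphism of this kind exists for exactly those closed surfaces in which the graph has a cellular embedding. When the target is the braid group of another graph, the same condition characterises graph minors. The number of particles needed can be bounded in terms of the surface alone, but it has to grow with the genus.
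\end{abstract}

\section{Introduction}

The exchange statistics available to identical quantum particles depends on the space in which they move. The plane supports anyons, and surfaces of higher genus support the degenerate ground states that are characteristic of topological phases of matter. Proposals for manipulating anyons often confine them to a network of wires \cite{alicea}. One would therefore like to know which two-dimensional braiding theories can be reproduced on a given network.

For a space $X$, consider the ordered and unordered configuration spaces
\[
F_n(X):=\{(x_1,\dots,x_n)\in X^n:\ x_i\neq x_j \text{ for } i\neq j\},\qquad C_n(X):=F_n(X)/S_n .
\]
The braid group is $\bfB_n(X):=\pi_1(C_n(X))$, and its unitary representations describe quantum statistics on $X$. Numbering the particles of the base configuration gives a homomorphism $\pi:\bfB_n(X)\to S_n$. We call a homomorphism $\rho:\bfB_n(X)\to\bfB_n(X')$ \emph{permutation-preserving} if $\pi\circ\rho=\pi$ for suitable numberings. Such a homomorphism transfers every statistics on $X'$ to $X$ without changing which particles are exchanged. Every $S_n$-equivariant map $F_n(X)\to F_n(X')$ induces one.

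An and Maciazek \cite{AM} proved that the braid group of a planar $3$-connected graph becomes $\bfB_n(\RR^2)$ once its one-particle moves are made trivial. The summary of the workshop at which their collaboration began raises the possibility of recovering the embedding genus of an arbitrary graph from its braid groups \cite{AIM}. The difficulty lies in passing from algebra back to geometry. An embedding gives a homomorphism, but a homomorphism need not come from any map of the graph, and it need not send exchanges to half-twists. In this paper we construct an embedding from an arbitrary permutation-preserving homomorphism. Section \ref{sec:prel} collects the background. In section \ref{sec:star} we attach a subgroup of the graph braid group to each half-edge, and in section \ref{sec:surf} we turn the commutation relations between these subgroups into the disjointness of regions of the surface. This leads to our main result.

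\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected graph with vertex set $V$ and edge set $E\neq\emptyset$. Let $\Sigma$ be a compact connected surface, orientable or not, and let $n\ge 4|V|+|E|$. The following conditions are equivalent.
\begin{enumerate}
\item $\Gamma$ embeds in $\Sigma$.
\item There is an $S_n$-equivariant map $F_n(\Gamma)\to F_n(\Sigma)$.
\item There is a permutation-preserving homomorphism $\bfB_n(\Gamma)\to\bfB_n(\Sigma)$.
\end{enumerate}
Moreover, the equivalence holds for all $n\ge N(\Sigma)$, where $N(\Sigma)$ does not depend on $\Gamma$.
\end{theorem}

In particular, if $\Sigma_g$ is the closed orientable surface of genus $g$ and $n\ge4|V|+|E|$, then
\[
\operatorname{genus}(\Gamma)=\min\{g:\ \pi:\bfB_n(\Gamma)\to S_n \text{ lifts to } \bfB_n(\Sigma_g)\}.
\]
In section \ref{sec:3conn} we find all the closed surfaces whose braid groups arise as quotients. Recall that an embedding is \emph{cellular} if all of its faces are open discs.

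\begin{theorem}\label{thm:cell}
Let $\Gamma$ be a simple $3$-connected graph, $\Sigma$ a closed connected surface and $n\ge4|V|+|E|$. There is a permutation-preserving epimorphism $\bfB_n(\Gamma)\to\bfB_n(\Sigma)$ if and only if $\Gamma$ has a cellular embedding in $\Sigma$.
\end{theorem}

Section \ref{sec:minor} compares two networks with each other. It shows that the minor relation can also be read off from braid groups.

\begin{theorem}\label{thm:minor}
Let $\Gamma$ be a connected simple graph whose vertices have valency at least $3$, let $\Lambda$ be a connected graph with at least one edge, and let $n\ge4|V(\Gamma)|+|E(\Gamma)|$. The following conditions are equivalent.
\begin{enumerate}
\item $\Gamma$ is a minor of $\Lambda$.
\item There is an $S_n$-equivariant map $F_n(\Gamma)\to F_n(\Lambda)$.
\item There is a permutation-preserving homomorphism $\bfB_n(\Gamma)\to\bfB_n(\Lambda)$.
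\end{enumerate}
\end{theorem}

The examples in section \ref{sec:sharp} show that the condition on permutations cannot be dropped, and that $N(\Sigma_g)\ge g+2$ for $g\geq 1$. Thus no fixed number of particles works for all surfaces.

We close this section by comparing these results with earlier work. For the plane, two particles suffice: a graph is planar if and only if $F_2(\Gamma)$ maps equivariantly to $F_2(\RR^2)$. This is the criterion of van Kampen, Hanani and Tutte, and the Haefliger--Weber theorem is its analogue in high codimension, see \cite{Skopenkov}. Its counterpart for braid groups is the theorem of Ko and Park that $\Gamma$ is planar if and only if $H_1(\bfB_n(\Gamma))$ is torsion-free for $n\ge2$ \cite{KP}, see also \cite{HKRS}. An and Park characterised the complexes that embed in \emph{some} surface by the absence of torsion in their braid groups \cite{AP}. The natural homological criterion for a given surface, the strong Hanani--Tutte theorem, holds on the projective plane \cite{PSS} and the torus \cite{FPS}, but Fulek and Kyn\v{c}l showed that it fails in genus $4$ and higher \cite{FK}. Configuration spaces of more than two points were used as obstructions to embedding complexes in $\RR^d$ by Arone and Krushkal \cite{AKr}. That minors induce maps of configuration spaces is known \cite{ADK,AK}, so the new part of Theorem \ref{thm:minor} is the converse. Finally, reduction systems of commuting mapping classes are a standard tool for studying homomorphisms out of the classical braid groups \cite{Castel,CKM}, and we borrow this tool here.

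\section{Preliminaries}\label{sec:prel}

All graphs are finite. A vertex is \emph{essential} if its valency is at least $3$. We call a nonempty graph \emph{reduced} if it is simple and all its vertices are essential. A reduced graph may be disconnected, in which case we will specify the base configuration of its braid group. A set of vertices is \emph{connected} if it spans a connected subgraph.

A \emph{minor} of a graph $\Delta$ is obtained from a subgraph of $\Delta$ by contracting disjoint trees. Thus a simple graph $\Gamma$ is a minor of $\Delta$ if and only if there are disjoint nonempty connected sets $K_v\subset V(\Delta)$, $v\in V(\Gamma)$, such that $K_u$ and $K_v$ are joined by an edge whenever $u$ and $v$ are. Embeddability in a surface $\Sigma$ passes to minors. A minor-minimal graph that does not embed in $\Sigma$ is called an \emph{excluded minor} for $\Sigma$. Excluded minors are reduced, because loops, parallel edges and vertices of valency at most $2$ can be restored in any embedding. Each surface has only finitely many excluded minors \cite{RS}.

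Give every edge of $\Gamma$ length $4$ and let $n\ge2$. For a vertex $v$, let $B_v$ be the open ball of radius $1$ about $v$, and let $F_n^v(\Gamma)$ be the set of ordered configurations with at most one particle in $B_v$.

\begin{lemma}\label{lem:thin}
There is an equivariant retraction $F_n(\Gamma)\to F_n^v(\Gamma)$.
\end{lemma}
\begin{proof}
For a configuration, let $r\in(0,1]$ be the minimum of $1$ and the second smallest distance from a particle to $v$. This is a continuous symmetric function. Apply to all particles the homeomorphism of $\Gamma$ which, on each ray from $v$, maps $[0,r]$ to $[0,1]$ and $[r,2]$ to $[1,2]$ linearly, and which is the identity elsewhere.
\end{proof}

\begin{lemma}[cf.\ \cite{ADK,AK}]\label{lem:easy}
If $\Gamma$ is a minor of $\Delta$, then there is an equivariant map $F_n(\Gamma)\to F_n(\Delta)$.
\end{lemma}
\begin{proof}
This is clear for subgraphs. Suppose that $\Gamma$ is obtained by contracting a tree in $\Delta$ to a vertex $v$. Choose a continuous map $\Gamma\to\Delta$ which is inverse to the contraction outside $B_v$ and sends $B_v$ into its preimage. This map is injective on each configuration in $F_n^v(\Gamma)$, so Lemma \ref{lem:thin} applies.
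\end{proof}

\subsection{Subgroups of mapping class groups}

Let $S$ be a connected orientable hyperbolic surface of finite area, and let $\Mod(S)$ be its group of orientation-preserving mapping classes. A \emph{curve} in this subsection is an isotopy class of essential non-peripheral simple closed curves, which we identify with its geodesic. We use the following part of Nielsen--Thurston theory, see \cite{BLM} and \cite[Chapters 7 and 8]{Ivanov}.

\begin{theorem}[Birman--Lubotzky--McCarthy, Ivanov]\label{thm:ivanov}
Every subgroup $G\le\Mod(S)$ has a canonical reduction system. It is a possibly empty union of disjoint curves with the following properties.
\begin{enumerate}
\item It is preserved by every mapping class, orientation-preserving or not, that normalises $G$.
\item It is not crossed by any curve with finite $G$-orbit.
\item For each component $R$ of its complement, the image $G_R\le\Mod(R)$ of the stabiliser of $R$ in $G$ is finite or contains a pseudo-Anosov element.
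\end{enumerate}
\end{theorem}

A pseudo-Anosov element has no periodic curves and has a virtually cyclic centraliser \cite{Ivanov}. A finite subgroup of $\Mod(S)$ that fixes a puncture is cyclic, since by Nielsen realisation it acts faithfully by rotations about that puncture \cite{FM}.

\subsection{The \'Swi\k{a}tkowski complex and its trees}\label{sec:trees}

Let $\Lambda$ be a connected graph with an essential vertex. We call the components of the complement of the essential vertices the \emph{arcs} of $\Lambda$. \'Swi\k{a}tkowski \cite{Sw} showed that $C_n(\Lambda)$ deformation retracts onto a non-positively curved cube complex. Its $0$-cells record which essential vertices are occupied and how many particles lie on each arc. A $1$-cell moves a particle from an arc onto an adjacent unoccupied essential vertex. Cubes consist of such moves made by distinct particles onto distinct vertices.

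Let $\mathcal K$ be the universal cover of this complex. It is a CAT(0) cube complex on which $\bfB_n(\Lambda)$ acts, preserving the above orientation of $1$-cells. Every $y\in\mathcal K$ determines an ordered configuration, and particle $\pi(g)(i)$ of $gy$ sits where particle $i$ of $y$ does. Opposite sides of a square move the same particle onto the same vertex. Hence every hyperplane $H$ has a well-defined vertex $x(H)$ and particle $i(H)$, and
\begin{equation}\label{eq:labels}
x(gH)=x(H),\qquad i(gH)=\pi(g)(i(H)).
\end{equation}
Hyperplanes with the same vertex, or with the same particle, do not cross.

We work with sets of $0$-cells and with the edge-path metric, and we use the following standard facts \cite{Sageev}. A geodesic crosses exactly the hyperplanes that separate its ends, once each. The two sides of a hyperplane are convex. A shortest path between two convex sets crosses only hyperplanes that separate these sets.

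For an essential vertex $x$, the hyperplanes with $x(H)=x$ are the edges of a dual tree $T_x$, on which $\bfB_n(\Lambda)$ acts without inversions. There is an equivariant projection $\phi_x$ from the $0$-cells of $\mathcal K$ to the vertices of $T_x$. Preimages of subtrees are convex, and images of convex sets are subtrees.

For a finitely generated $D\le\bfB_n(\Lambda)$, let $Z(D)$ be the set of those $x$ for which $D$ fixes a vertex of $T_x$. If $x\in Z(D)$, let $\tau_x(D)$ be the subtree of fixed points. Every nonempty $D$-invariant subtree meets it. If $x\notin Z(D)$, then $D$ contains an element that translates along an axis in $T_x$ \cite{Serre}. In this case let $\tau_x(D)$ be the smallest nonempty $D$-invariant subtree.

\section{Subgroups of the star type}\label{sec:star}

Throughout this section $\Gamma$ is reduced and $n\ge4|V|+|E|$. A \emph{half-edge} is a pair $h=(v,e)$ with $v$ an end of $e$. The other half of $e$ is denoted by $\bar h$.

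\begin{definition}
Half-edges $(v,e)$ and $(v',e')$ are \emph{independent} if $v\neq v'$ and $e\neq e'$.
\end{definition}

Note that a half-edge different from $h$ and $\bar h$ is independent of at least one of them.

Let $\St(v)$ be the component containing $v$ of the complement of the midpoints of all edges. For $h=(v,e)$, let $\St(h)$ be the union of $\St(v)$ and the midpoint of $e$. We choose a base configuration with one particle $p_e$ at the midpoint of each edge $e$, and with a set $Q_v$ of at least four particles in each $\St(v)$. The particles in $\St(h)$ form the set $Q_h:=Q_v\cup\{p_e\}$.

\begin{definition}
The subgroup $G_v\le\bfB_n(\Gamma)$ consists of the braids in which the particles of $Q_v$ move inside $\St(v)$ while all other particles rest. The subgroup $G_h$ is defined in the same way using $Q_h$ and $\St(h)$.
\end{definition}

A \emph{$Y$-exchange} is a braid in which two particles swap places using three edges at one vertex \cite{AM}. Such exchanges realise every permutation of the particles on a star. Moreover, $\St(h)$ and $\St(k)$ are disjoint when $h$ and $k$ are independent. Hence, for $h=(v,e)$,
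\begin{equation}\label{eq:star}
\begin{gathered}
G_v\le G_h,\qquad \pi(G_v)=\Sym(Q_v),\qquad \pi(G_h)=\Sym(Q_h),\\
[G_h,G_k]=1\quad\text{for $k$ independent of $h$}.
\end{gathered}
\end{equation}
The next lemma says that any realisation of this pattern by connected sets contains $\Gamma$ as a minor. Its point is that the sets of two half-edges which are not independent may intersect arbitrarily.

\begin{lemma}\label{lem:half}
Let $\Delta$ be a graph. Suppose that a connected set $A_h\subset V(\Delta)$ is given for each half-edge $h$ of $\Gamma$, so that
\begin{enumerate}
\item for each $v$, the sets $A_{(v,e)}$ have a common vertex $x_v$,
\item $A_h\cup A_{\bar h}$ is connected for each $h$,
\item $A_h\cap A_k=\emptyset$ whenever $h$ and $k$ are independent.
\end{enumerate}
Then $\Gamma$ is a minor of $\Delta$.
\end{lemma}
\begin{proof}
For each edge $e$, choose one of its halves $h=(u,e)$. Any other half-edge at $u$ is independent of $\bar h$, so $x_u\notin A_{\bar h}$. Let $A'_h$ be the component of $A_h\setminus A_{\bar h}$ containing $x_u$, and let $A'_{\bar h}:=A_{\bar h}$. These two sets are disjoint, and by condition 2 they are joined by an edge.

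Put $K_v:=\bigcup_{e\ni v}A'_{(v,e)}$. This set is connected by condition 1. Two half-edges at distinct vertices are either independent or halves of one edge, so the sets $K_v$ are pairwise disjoint. They exhibit $\Gamma$ as a minor of $\Delta$.
\end{proof}

\section{Homomorphisms to surface braid groups}\label{sec:surf}

Capping the boundary components of a surface by discs does not change which graphs embed in it, and it induces a permutation-preserving homomorphism. We may therefore assume that $\Sigma$ is closed. We identify the particles with the points of the base configuration $P\subset\Sigma$. For $Q\subset P$ with $5\le|Q|<n$, we call $G\le\bfB_n(\Sigma)$ a \emph{$Q$-group} if $\pi(G)=\Sym(Q)$. In particular, $\pi(G)$ fixes every point of $P\setminus Q$.

\begin{proposition}\label{prop:regions}
To every $Q$-group $G$ one can assign a connected open set $R(G)\subset\Sigma$ containing $Q$, in such a way that $R(G)\cap R(G')=\emptyset$ whenever a $Q$-group $G$ and a $Q'$-group $G'$ commute elementwise.
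\end{proposition}

The proof is given in subsection \ref{sec:regions}. Let us first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications $1\Rightarrow2\Rightarrow3$ hold for all $n$. Assume condition 3 and suppose that $\Gamma$ does not embed in $\Sigma$. Then some minor $\Gamma_0$ of $\Gamma$ is an excluded minor for $\Sigma$. It is reduced, and
\begin{equation}\label{eq:size}
n\ge4|V(\Gamma_0)|+|E(\Gamma_0)|.
\end{equation}
Choose the base configuration on $\Gamma_0$ as in section \ref{sec:star}. Lemma \ref{lem:easy} and condition 3 give a permutation-preserving homomorphism $\rho:\bfB_n(\Gamma_0)\to\bfB_n(\Sigma)$. By \eqref{eq:star}, $\rho(G_h)$ is a $Q_h$-group for every half-edge $h$ of $\Gamma_0$.

For each vertex $v$, fix a point $x_v\in Q_v\subset\Sigma$. For $h=(v,e)$, join $x_v$ to $p_e$ by a piecewise linear path $a_h$ in $R(\rho(G_h))$. By \eqref{eq:star} and Proposition \ref{prop:regions}, the paths of independent half-edges are disjoint. Let $\Delta$ be the $1$-skeleton of a triangulation of $\Sigma$ in which all $a_h$ are edge paths. The vertex sets of these paths satisfy the assumptions of Lemma \ref{lem:half}. Hence $\Gamma_0$ is a minor of $\Delta$ and embeds in $\Sigma$, which is a contradiction.

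The number of particles entered only through \eqref{eq:size}. We can therefore take $N(\Sigma)$ to be the maximum of its right-hand side over the finitely many excluded minors for $\Sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:regions}}\label{sec:regions}

Fix a complete hyperbolic metric of finite area on $S:=\Sigma\setminus P$. Let $\tilde S$ be $S$ itself if $S$ is orientable, and its orientation double cover otherwise. Pushing the points of $P$ along a braid defines a mapping class of $(\Sigma,P)$. It permutes $P$ as the braid does. It is isotopic to the identity on $\Sigma$, so it acts trivially on $H_1(\Sigma;\ZZ_2)$. Taking orientation-preserving lifts, we obtain a homomorphism $\bfB_n(\Sigma)\to\Mod(\tilde S)$.

Let $G$ be a $Q$-group and let $\tilde\mu(G)$ be the canonical reduction system of its image. In the non-orientable case the deck transformation commutes with this image, so it preserves $\tilde\mu(G)$. In both cases $\tilde\mu(G)$ is thus the preimage of a union $\mu(G)$ of disjoint simple closed geodesics in $S$. Their homotopy classes are permuted by $G$.

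\begin{lemma}\label{lem:one}
All points of $Q$ lie in one component of $\Sigma\setminus\mu(G)$.
\end{lemma}
\begin{proof}
Let $\nu$ be a thin open regular neighbourhood of $\mu(G)$. Every element of $G$ is represented by a homeomorphism of $(\Sigma,P)$ that preserves $\nu$ \cite{Epstein}. Let $\hat G$ be the group of all such representatives. Suppose that the lemma fails. Since $\hat G$ is $2$-transitive on $Q$, the points $q\in Q$ lie in pairwise distinct components $R_q$ of $\Sigma\setminus\nu$. These are disjoint compact subsurfaces.

Choose $p\in P\setminus Q$. As $p$ is fixed by $\hat G$, it lies in none of the $R_q$. Let $O_q$ be the component of $\Sigma\setminus R_q$ containing $p$, and let $N_q:=\Sigma\setminus O_q$. This is a compact connected subsurface containing $R_q$, with nonempty boundary contained in $\partial\nu$.

We claim that $N_q\cap N_{q'}=\emptyset$ for $q\ne q'$. Follow a path from $p$ until it first meets $R_q\cup R_{q'}$. This shows that $R_q\subset O_{q'}$ or $R_{q'}\subset O_q$. Some element of $\hat G$ swaps $q$ and $q'$, so both inclusions hold. Now $N_q$ is connected, misses $R_{q'}$ and meets $O_{q'}$. Hence $N_q\subset O_{q'}$, as claimed.

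The subsurfaces $N_q$ are permuted transitively by $\hat G$, so they contain no point fixed by $\hat G$. Therefore $N_q\cap P=\{q\}$. There are three possibilities for $N_q$, and we exclude each of them.

Suppose that $N_q$ is a disc. Then its boundary is peripheral in $S$. However, each component of $\partial\nu$ is homotopic to a closed geodesic or to its square.

Suppose that $N_q$ has a handle or a cross-cap. Then it contains closed curves $c,c'$ with odd intersection number. Some element of $\hat G$ moves $c'$ into $N_{q'}$, away from $c$. This contradicts the triviality of the action on $H_1(\Sigma;\ZZ_2)$.

Suppose finally that $N_q$ has at least two boundary components, and let $c$ be one of them. As $N_q$ and $O_q$ are connected, $c$ does not separate $\Sigma$. Cut $\Sigma$ along all the curves of the orbit $\hat Gc$ and consider the dual graph, whose edges are these curves. The edge $c$ lies on a simple cycle of this graph. The cycle is realised by a closed curve in $\Sigma$ that crosses each of the corresponding curves once and misses the others. All curves in $\hat Gc$ are homologous modulo $2$, so the closed curve crosses all of them. Hence the dual graph is a cycle, and $\hat G$ permutes its edges through a subgroup of a dihedral group. On the other hand, each curve in $\hat Gc$ lies in exactly one of the subsurfaces $N_{q'}$, which gives an equivariant surjection $\hat Gc\to Q$. So $\Sym(Q)$ is solvable, contrary to $|Q|\ge5$.
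\end{proof}

We define $R(G)$ to be the component of $\Sigma\setminus\mu(G)$ that contains $Q$.

\begin{lemma}\label{lem:large}
Let $R\subset\tilde S$ be a component of the preimage of $R(G)\setminus P$. Then $G_R$ is neither finite nor virtually infinite cyclic.
\end{lemma}
\begin{proof}
The stabiliser of $R$ has index at most $2$ in $G$, and $R$ has one or two punctures over each point of $Q$. The action on punctures therefore gives a homomorphism $G_R\to\Sym(Q)$ whose image contains $\Alt(Q)$.

If the lemma fails, then $G_R$ has a finite normal subgroup $L$ whose quotient is trivial, infinite cyclic or infinite dihedral. Since $\Alt(Q)$ is perfect, the image of $L$ still contains $\Alt(Q)$. Hence the stabiliser $L_q$ of a point $q\in Q$ has the alternating group $A_4$ as a subquotient. A subgroup of index at most $2$ in $L_q$ fixes a puncture of $R$ and is therefore cyclic. The property of having a cyclic subgroup of index at most $2$ passes to subquotients, but $A_4$ does not have it.
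\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regions}]
Suppose that $G$ and $G'$ commute and that $R(G)$ meets $R(G')$. Choose components $R,R'\subset\tilde S$ of their preimages which meet. By Lemma \ref{lem:large} and Theorem \ref{thm:ivanov}, $G_R$ contains a pseudo-Anosov element $f$.

The group $G$ centralises $G'$, so it permutes the curves of $\tilde\mu(G')$. These curves have finite $G$-orbits, hence they do not cross $\tilde\mu(G)$. None of them lies in $R$, because $f$ has no periodic curves. Thus $R$ is disjoint from $\tilde\mu(G')$, which gives $R\subset R'$. By symmetry, $R=R'$. But then $G'_{R}$ centralises $f$ and is virtually cyclic. This contradicts Lemma \ref{lem:large} for $G'$.
\end{proof}

\section{Cellular embeddings of triconnected graphs}\label{sec:3conn}

In this section $\Gamma$ is simple and $3$-connected, and $b$ is its first Betti number. We denote by $g_M$ the largest $g$ such that $\Gamma$ has a cellular embedding in $\Sigma_g$. Adding up the strands of a braid defines a surjection $\bfB_n(X)\to H_1(X)$ for $X=\Gamma$ or $\Sigma$, which we write as $\alpha\mapsto[\alpha]$. We need three known results.
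\begin{enumerate}
\item[(a)] If $\Gamma$ embeds in a closed surface $\Sigma$, then it has a cellular embedding in $\Sigma$ provided that $\Sigma=\Sigma_g$ with $g\le g_M$, or that $\Sigma$ is a connected sum of $k$ projective planes with $1\le k\le b$. These are the interpolation theorems of Duke and Stahl, see \cite[Chapters 3 and 4]{MT}.
\item[(b)] For $A\subset E$, let $c(A)$ be the number of components of $\Gamma-A$, and let $o(A)$ be the number of those with odd first Betti number. Nebesk\'y's formula \cite{Neb} states that
\[
b-2g_M=\max_{A\subset E}\bigl(c(A)+o(A)-|A|-1\bigr).
\]
\item[(c)] The kernel of $H_1(\bfB_n(\Gamma))\to H_1(\Gamma)$ is cyclic, and the class of any $Y$-exchange generates it \cite{KP,HKRS}.
\end{enumerate}

\begin{lemma}\label{lem:onto}
A cellular embedding $\Gamma\subset\Sigma$ induces an epimorphism $\bfB_n(\Gamma)\to\bfB_n(\Sigma)$.
\end{lemma}
\begin{proof}
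A generic braid avoids the centres of the faces, so it can be pushed into a regular neighbourhood of $\Gamma$. Let $T$ be a tree obtained by removing a short open interval from each of $b$ edges of $\Gamma$. The neighbourhood consists of a disc $\mathbb D\supset T$ and $b$ bands. As in \cite{AM}, the $Y$-exchanges at an essential vertex give the Artin generators of $\bfB_n(\mathbb D)$. Hence every path in $C_n(\mathbb D)$ with ends in $C_n(T)$ is homotopic, relative to its ends, to a path in $C_n(T)$.

We can deform any braid so that the particles cross the bands one at a time, along $\Gamma$, while the remaining particles rest on $T$. The parts of the braid between these crossings are paths in $C_n(\mathbb D)$ with ends in $C_n(T)$. So the whole braid can be moved to $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:isotropic}
If $g\ge2$ and $\alpha,\beta\in\bfB_n(\Sigma_g)$ commute, then the intersection number $[\alpha]\cdot[\beta]$ vanishes.
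\end{lemma}
\begin{proof}
After taking powers, we may assume that both braids are pure. Let $\alpha_i,\beta_i\in H_1(\Sigma_g)$ be the classes of their strands. The braids define a map $(f_1,\dots,f_n)$ from the torus to $F_n(\Sigma_g)$. Abelian subgroups of $\pi_1(\Sigma_g)$ are cyclic, so each $f_i$ factors through a circle up to homotopy. Hence $\deg f_i=0$ and $\alpha_i\cdot\beta_i=0$. For $i\ne j$ the map $(f_i,f_j)$ misses the diagonal. Its intersection number with the diagonal is
\[
\deg f_i+\deg f_j-\alpha_i\cdot\beta_j-\alpha_j\cdot\beta_i .
\]
Thus $\alpha_i\cdot\beta_j+\alpha_j\cdot\beta_i=0$, and the lemma follows by summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
One direction is Lemma \ref{lem:onto}. Conversely, let $\rho$ be a permutation-preserving epimorphism. By Theorem \ref{thm:main}, $\Gamma$ embeds in $\Sigma$, so it remains to check the inequalities in (a).

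If $\Sigma$ is a connected sum of $k$ projective planes, then $\bfB_n(\Sigma)$ maps onto $H_1(\Sigma;\ZZ_2)\times\ZZ_2=\ZZ_2^{k+1}$, where the last factor is the sign of the permutation. By (c), $H_1(\bfB_n(\Gamma))$ is generated by $b+1$ elements. Hence $k\le b$.

Let $\Sigma=\Sigma_g$. The graph $\Gamma$ contains a subdivided theta graph, which has a ribbon structure of genus $1$. So $g_M\ge1$ and we may assume that $g\ge2$. The formula $\Omega(\alpha,\beta):=[\rho(\alpha)]\cdot[\rho(\beta)]$ defines an alternating form of rank $2g$ on $H_1(\bfB_n(\Gamma);\QQ)$. By Lemma \ref{lem:isotropic}, it vanishes on commuting pairs of braids.

The group $H_1(\Gamma)$ is generated by chordless cycles, and each of them misses some vertex. A move of one particle around such a cycle commutes with a $Y$-exchange at that vertex. By (c), the class of a $Y$-exchange therefore lies in the radical of $\Omega$, and $\Omega$ descends to $H_1(\Gamma;\QQ)$. There it vanishes on pairs of disjoint cycles, since one-particle moves around them commute.

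Let $A\subset E$. The subspace $W:=H_1(\Gamma-A;\QQ)$ has codimension $d:=|A|-c(A)+1$. It is the $\Omega$-orthogonal sum of the homology groups of the components of $\Gamma-A$. Alternating forms have even rank, so the restriction of $\Omega$ to $W$ has rank at most $b-d-o(A)$. Therefore
\[
2g\le b-d-o(A)+2d=b-\bigl(c(A)+o(A)-|A|-1\bigr).
\]
By (b), this gives $g\le g_M$.
\end{proof}

\section{Homomorphisms between graph braid groups}\label{sec:minor}

We now prove Theorem \ref{thm:minor}. By Lemma \ref{lem:easy}, only the implication $3\Rightarrow1$ remains. Let $\rho:\bfB_n(\Gamma)\to\bfB_n(\Lambda)$ be permutation-preserving. Particles on an interval or a circle can only be permuted cyclically, so $\Lambda$ has an essential vertex. The trees of subsection \ref{sec:trees} will take the place of reduction systems.

By \eqref{eq:star}, we can choose finitely generated subgroups $D_v\le[\rho(G_v),\rho(G_v)]$ and $D_h\le[\rho(G_h),\rho(G_h)]$ such that, for $h=(v,e)$,
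\[
D_v\le D_h,\qquad \pi(D_v)=\Alt(Q_v),\qquad\pi(D_h)=\Alt(Q_h).
\]

\subsection{Cores of subgroups}

\begin{definition}
A \emph{core} of a finitely generated $D\le\bfB_n(\Lambda)$ is a nonempty convex $D$-invariant set $Y$ of $0$-cells of $\mathcal K$ such that $\phi_x(Y)$ is a single vertex for $x\in Z(D)$, and $\phi_x(Y)=\tau_x(D)$ for $x\notin Z(D)$.
\end{definition}

Cores exist. Indeed, start with the set $Y$ of all $0$-cells and treat the essential vertices $x$ one at a time. The subtree $\phi_x(Y)$ is $D$-invariant, so it contains a fixed vertex or $\tau_x(D)$, according to the case. Intersect $Y$ with the preimage of that vertex or subtree. By minimality, later steps do not change $\phi_x(Y)$. Note that $\phi_x(Y)\subset\tau_x(D)$ in both cases.

\begin{lemma}\label{lem:commute}
Let $h$ and $k$ be independent half-edges.
\begin{enumerate}
\item If $x\notin Z(D_h)$, then $x\in Z(D_k)$ and $\tau_x(D_h)\subset\tau_x(D_k)$.
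\item There is a $0$-cell $y$ such that $\phi_x(y)\in\tau_x(D_h)\cap\tau_x(D_k)$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\notin Z(D_h)$ and $c\in D_k$. If $c$ translated along an axis in $T_x$, then $\rho(G_h)$, which commutes with $c$, would act on this axis by translations. Its commutator subgroup would fix the axis pointwise, contrary to $x\notin Z(D_h)$. So $c$ has a nonempty fixed subtree. This subtree is $D_h$-invariant and hence contains $\tau_x(D_h)$. This proves the first claim.

For the second, take $y$ in a core of the group $D_hD_k$. If $x\in Z(D_h)\cap Z(D_k)$, then $D_k$ preserves $\tau_x(D_h)$ and fixes a vertex in it. So $x\in Z(D_hD_k)$, and both groups fix $\phi_x(y)$. If $x\notin Z(D_h)$, the first claim gives $\tau_x(D_hD_k)=\tau_x(D_h)\subset\tau_x(D_k)$. The remaining case is symmetric.
\end{proof}

\begin{lemma}\label{lem:place}
Let $Q$ be an orbit of $\pi(D)$ with $|Q|\ge2$, and let $Z\subset Z(D)$. Consider all nonempty convex $D$-invariant sets $Y$ on which $\phi_x$ is constant for every $x\in Z$. There is a single component of $\Lambda\setminus Z$ that contains the particles of $Q$ at every $0$-cell of every such $Y$.
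\end{lemma}
\begin{proof}
Along a path in $Y$, no particle enters or leaves a vertex of $Z$. So each particle stays at one vertex of $Z$ or in one component of $\Lambda\setminus Z$. By invariance, this place is the same for all particles of $Q$. It is not a vertex, since $|Q|\ge2$.

Let $Y'$ be another such set, and suppose that a geodesic from $Y$ to $Y'$ crosses a hyperplane $H$ with $x(H)\in Z$. Then the edge $H$ of $T_{x(H)}$ lies between two vertices fixed by $D$, so it is fixed by $D$. By \eqref{eq:labels}, $i(H)\notin Q$. Hence the particles of $Q$ stay in their component along this geodesic.
\end{proof}

Fix cores $Y_v$ of $D_v$ and $Y_h$ of $D_h$. Let $U_v$ be the component of $\Lambda\setminus Z(D_v)$ that contains the particles of $Q_v$ on $Y_v$, and define $U_h$ in the same way. For $h=(v,e)$ we have $Z(D_h)\subset Z(D_v)$. Applying Lemma \ref{lem:place} to $D_v$, $Z=Z(D_h)$ and the sets $Y_v$ and $Y_h$, we get
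\begin{equation}\label{eq:nested}
U_v\subset U_h .
\end{equation}
Particles that stay on one arc cannot be permuted, so $U_v$ contains an essential vertex $x_v$.

\subsection{Dividing an edge between its two halves}

The sets $U_h$ and $U_{\bar h}$ may be far apart in $\Lambda$. We will connect them by following the particle that $Q_h$ and $Q_{\bar h}$ have in common.

Let $h=(u,e)$ and $\bar h=(v,e)$. Choose a shortest path from $Y_h$ to $Y_{\bar h}$, and let $H_1,\dots,H_m$ be the hyperplanes with particle $p_e$ that it crosses, in order. They are pairwise disjoint, and each of them separates $Y_h$ from $Y_{\bar h}$. We call the two sides of $H_j$ the $h$-side and the $\bar h$-side. By \eqref{eq:labels}, neither $D_h$ nor $D_{\bar h}$ fixes $H_j$. The definition of a core now shows that, for $x=x(H_j)$,
\begin{equation}\label{eq:sep}
\text{$\tau_x(D_h)$ lies on the $h$-side of the edge $H_j$ of $T_x$, and $\tau_x(D_{\bar h})$ lies on its $\bar h$-side.}
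\end{equation}

\begin{lemma}\label{lem:divide}
There is $s\in\{0,\dots,m\}$ with the following property. Assign $H_1,\dots,H_s$ to $h$ and $H_{s+1},\dots,H_m$ to $\bar h$. If $H$ is one of these hyperplanes and $k$ is independent of the half-edge to which $H$ is assigned, then the edge $H$ lies in $\tau_{x(H)}(D_k)$.
\end{lemma}
\begin{proof}
Say that a half-edge $k\ne h,\bar h$ \emph{misses} $H_j$ if the edge $H_j$ is not contained in $\tau_{x(H_j)}(D_k)$. If $k$ is independent of both $h$ and $\bar h$, then by Lemma \ref{lem:commute} and \eqref{eq:sep} this subtree meets both sides of $H_j$. So only half-edges at $u$ or at $v$ can miss $H_j$.

Suppose that $k$ at $u$ misses $H_j$ and that $l$ at $v$ misses $H_{j'}$. As $k$ is independent of $\bar h$, its subtree lies on the $\bar h$-side of $H_j$. Similarly, the subtree of $l$ lies on the $h$-side of $H_{j'}$. Since $\Gamma$ is simple, $k$ and $l$ are independent. By Lemma \ref{lem:commute}, some $0$-cell lies both on the $\bar h$-side of $H_j$ and on the $h$-side of $H_{j'}$. The $\bar h$-sides of $H_1,\dots,H_m$ form a decreasing sequence, so $j<j'$.

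It suffices to let $s$ be the largest index for which $H_s$ is missed by a half-edge at $u$, or $s=0$ if there is no such index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Let $\Delta$ be the graph on the essential vertices of $\Lambda$ in which two vertices are adjacent if they are joined by an arc. It is a minor of $\Lambda$. Carry out the above construction once for each edge of $\Gamma$, and put
\[
A_h:=\bigl(U_h\cap V(\Delta)\bigr)\cup\{x(H):\ H\text{ is assigned to }h\}.
\]
We verify the assumptions of Lemma \ref{lem:half}. Condition 1 follows from \eqref{eq:nested}. The set $U_h\cap V(\Delta)$ is nonempty and connected, and every arc in $U_h$ has an end in it. Along the chosen path from $Y_h$ to $Y_{\bar h}$, the particle $p_e$ travels from $U_h$ to $U_{\bar h}$, entering or leaving the vertices $x(H_1),\dots,x(H_m)$ in this order. Hence $A_h$, $A_{\bar h}$ and their union are connected.

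Suppose that $h$ and $k$ are independent and that $x\in A_h\cap A_k$. Recall that $U_h$ is disjoint from $Z(D_h)$. Up to symmetry, there are three cases.
\begin{enumerate}
\item $x\in U_h\cap U_k$. This contradicts the first claim of Lemma \ref{lem:commute}.
\item $x\in U_k$, and $x=x(H)$ with $H$ assigned to $h$. Lemmas \ref{lem:divide} and \ref{lem:commute} give $H\subset\tau_x(D_k)\subset\tau_x(D_h)$, contrary to \eqref{eq:sep}.
\item $x=x(H)=x(H')$, with $H$ assigned to $h$ and $H'$ assigned to $k$. These hyperplanes have different particles, so they are distinct edges of $T_x$. By Lemma \ref{lem:divide}, $H'\subset\tau_x(D_h)$ and $H\subset\tau_x(D_k)$. By \eqref{eq:sep}, $H'$ lies on the $h$-side of $H$, and $H$ lies on the $k$-side of $H'$. Therefore
\[
\tau_x(D_{\bar h}),\quad H,\quad H',\quad\tau_x(D_{\bar k})
\]
occur in this order along a path in $T_x$. So $\tau_x(D_{\bar k})$ neither contains $H$ nor meets $\tau_x(D_{\bar h})$. But $\bar k$ is independent of $h$ or of $\bar h$. The first possibility contradicts Lemma \ref{lem:divide} and the second contradicts Lemma \ref{lem:commute}.
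\end{enumerate}
By Lemma \ref{lem:half}, $\Gamma$ is a minor of $\Delta$, and hence of $\Lambda$.
\end{proof}

\section{The role of permutations and of the number of particles}\label{sec:sharp}

We end with two examples that explain the form of Theorem \ref{thm:main}. The first shows that an epimorphism which ignores the permutations does not force an embedding. It uses the collapse of a graph onto a theta graph, as in \cite{Knudsen}.

\begin{example}
Let $v$ be a vertex of valency $d\ge3$ such that $\Gamma\setminus\{v\}$ is connected. Collapsing $\Gamma\setminus B_v$ to a point $*$ gives the graph $\Theta_d$ with two vertices and $d$ edges. Send a configuration in $F_n^v(\Gamma)$ to the position of its particle in $B_v$, or to $*$ if there is none. By Lemma \ref{lem:thin}, this defines a homomorphism from $\bfB_n(\Gamma)$ to the free group $\pi_1(\Theta_d)$ of rank $d-1$. It is onto, because any passage of a particle through $B_v$ can be closed up in the connected space $C_n(\Gamma\setminus B_v)$. The group $\bfB_n(\RR^2)$ has two generators. So it is a quotient of $\bfB_n(\Gamma)$ for every $3$-connected graph $\Gamma$, planar or not.
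\end{example}

The second example shows that the number of particles has to grow at least linearly with the genus.

\begin{proposition}\label{prop:lower}
Let $g\ge1$ and let $\Gamma$ consist of $g+1$ copies of $K_5$ that share one vertex $v$. Then $\Gamma$ does not embed in $\Sigma_g$, but there is an equivariant map $F_n(\Gamma)\to F_n(\Sigma_g)$ for $2\le n\le g+1$.
\end{proposition}
\begin{proof}
The genus is additive over blocks \cite{BHKY}, so $\Gamma$ has genus $g+1$.

View $\Sigma_g$ as two spheres with $g+1$ holes, joined by $g+1$ closed annuli. Removing at most $g$ of the annuli leaves a connected surface. The graph $\Gamma\setminus B_v$ has $g+1$ components, each a copy of $K_4$ with a pendant arc at every vertex. Two faces of a planar drawing of $K_4$ together contain all four vertices. Hence we can embed the $j$th component in the $j$th annulus, with the free ends of the pendant arcs on its boundary. Fix a point $o$ outside the annuli. For each free end $z$ and each set $J$ of at most $g$ annuli, choose a path $\gamma_{z,J}:[0,1]\to\Sigma_g$ from $o$ to $z$ such that $\gamma_{z,J}([0,1))$ avoids the annuli in $J$.

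By Lemma \ref{lem:thin}, it is enough to define the map on $F_n^v(\Gamma)$. Particles outside $B_v$ are mapped by the embedding. A particle at distance $t<1$ from $v$ on the ray towards $z$ is mapped to $\gamma_{z,J}(t)$, where $J$ is the set of annuli occupied by the other $n-1\le g$ particles. The set $J$ is locally constant as long as this particle stays in $B_v$, and $\gamma_{z,J}(0)=o$ and $\gamma_{z,J}(1)=z$ for every $J$. So the map is continuous. It is equivariant and creates no collisions.
\end{proof}

For $g=1$, this shows that the two-particle criterion, which is complete for the plane, fails on the torus. We have not determined the optimal growth of $N(\Sigma)$. The graphs in Proposition \ref{prop:lower} have a cut vertex, and we do not know whether a bounded number of particles suffices for all $3$-connected graphs and all surfaces.

\end{document}
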